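\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\eps}{\varepsilon}
\newcommand{\brak}[1]{\langle #1\rangle}
\newcommand{\rot}{\operatorname{rot}}
\newcommand{\eu}{\operatorname{eu}}
\newcommand{\col}{\operatorname{col}}
\newcommand{\Foam}{\mathbf{Foam}_N}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cO}{\mathcal{O}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title[Khovanov-Rozansky homology in thickened surfaces]{Anchored $\mathfrak{gl}_N$ foams and Khovanov-Rozansky homology in thickened surfaces}
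\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct equivariant $\gl_N$ homology for links in thickened oriented surfaces by evaluating foams with colored boundary. The state space of every web is free, and its graded rank is an explicit sum over colorings. On the torus we use twisted coefficients, and we show that no untwisted integral theory with these ranks exists there for $N\geq 3$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Khovanov-Rozansky homology \cite{KR} is assembled from modules attached to the planar webs of Murakami-Ohtsuki-Yamada \cite{MOY}. Robert and Wagner obtained these modules by applying the universal construction \cite{BHMV} to an evaluation of closed foams. The resulting \emph{state space} $\brak{\Gamma}_{\rm RW}$ is free over the ring of symmetric polynomials in $x_1,\ldots,x_N$, and its graded rank is the MOY polynomial of $\Gamma$ \cite[Theorem 3.30]{RW}.

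Akhmechet \cite{Akh}, building on work with Khovanov for $N=2,3$ \cite{AK}, carried this over to the annulus; a non-equivariant annular theory is due to Queffelec-Rose \cite{QR}. In \cite{Akh} foams may cross the axis of the annulus at labeled \emph{anchor points}. The main result \cite[Theorem 3.21]{Akh} is that the state space of an annular web is free over $R_N=\Z[x_1,\ldots,x_N]$, with graded rank computed by skein relations. The proof reduces a web to circles by removing bigons and squares. On other surfaces such faces need not exist.

For $N=2$, link homology in general thickened surfaces was developed by Asaeda-Przytycki-Sikora \cite{APS} and Queffelec-Wedrich \cite{QW}, and Winkeler \cite{Win} defined a variant for multipunctured disks that is graded by first homology. For higher $N$, matrix factorizations apply to virtual diagrams \cite{KRvirtual}. Also, as noted in \cite{QW}, the results of Ehrig-Tubbenhauer-Wedrich \cite{ETW} give an invariant complex of webs and foams on any surface. To our knowledge, however, a freeness theorem for general $N$ was available only for the disk, the sphere, and the annulus.

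In this paper we treat all remaining surfaces. Let $\Sigma\neq S^2$ be compact, connected, and oriented. (On $S^2$ the construction of \cite{RW} applies as it stands, using foams in a ball.) We define a functor $\brak{-}$ on foams in $\Sigma\times[0,1]$ which satisfies every local relation of the Robert-Wagner evaluation. The main result is Theorem \ref{thm:main}: for every $N$ and every web $\Gamma\subset\Sigma$, the state space $\brak{\Gamma}$ is free of graded rank
\begin{equation}\label{eq:statesum}
\brak{\Gamma}_N=\sum_{c\in\col(\Gamma)}q^{-\rot(c)}\,a^{[c]}.
\end{equation}
The sum is over colorings, $\rot(c)$ is the total rotation number of the bicolored curves, and $[c]\in H_1(\Sigma)^N$ records the classes of the monochrome curves. In the plane, \eqref{eq:statesum} is Robert's formula for the MOY polynomial \cite{Rob}. Similar sums on framed surfaces appear in Turaev's coproduct \cite{Tur,GG}. For the disk and the annulus we recover the state spaces of \cite{RW} and \cite{Akh} (Proposition \ref{prop:compare}), now with explicit bases and without using either freeness theorem. We obtain functorial colored link homology in $\Sigma\times[0,1]$, and a spectral sequence for filling in a boundary component.

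The ground ring is $R_N$ except on the torus, where we adjoin a Novikov parameter. This exception is forced: Theorem \ref{thm:torus} shows that for $N\geq 3$ no functor over $R_N$ on the torus satisfies the local relations and has free state spaces of these graded ranks. For closed surfaces of genus at least two, rotation numbers and our quantum grading are defined only modulo $\chi(\Sigma)$. We do not know whether a $\Z$-graded variant exists in that case.

There are two main ideas. First, we replace anchor points by colored webs at the ends of a foam, and we correct the Euler characteristics in the Robert-Wagner formula by an Euler number. The absence of denominators then comes from a version of Thurston's inequality \cite{Thu} for the product foliation. Second, we do not simplify webs. For each coloring we build a \emph{dominant} foam, which has that coloring as its leading term with invertible coefficient. Its construction uses the height functions of Propp \cite{Pro}. For planar webs, bases indexed by colorings were obtained by Tubbenhauer \cite{Tub} using KLR algebras.

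Section \ref{sec:webs} fixes conventions and recalls what is needed from \cite{RW}. The evaluation is defined in Section \ref{sec:evaluation}, and its local relations are proved in Section \ref{sec:local}. Dominant foams are constructed in Section \ref{sec:dominant} and used in Section \ref{sec:state} to identify state spaces. Section \ref{sec:torus} gives the obstruction on the torus, and Section \ref{sec:links} concerns link homology.

\section{Webs and foams}\label{sec:webs}

\subsection{Webs on a surface}

Fix $N\geq 1$ and a compact connected oriented surface $\Sigma\neq S^2$. Write $I=[0,1]$ and $[a]=\{1,\ldots,a\}$. Fix a point $p\in\Sigma$ and a vector field $\xi$ on $\Sigma$ as follows.
\begin{itemize}
\item If $\partial\Sigma\neq\varnothing$, then $p\in\partial\Sigma$ and $\xi$ has no zeros.
\item If $\Sigma$ is the torus $\RR^2/\Z^2$, then $\xi$ is constant and nonzero.
\item If $\Sigma$ is closed of genus at least two, then $\xi$ vanishes only at $p$.
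\end{itemize}
In the last case quantum degrees are taken modulo $\chi(\Sigma)$. Otherwise they are integers.

For an oriented piecewise smooth multicurve $C$ avoiding $p$, let $\rot(C)\in\Z$ be its rotation number relative to $\xi$, with corners contributing their exterior angles. A contractible simple closed curve bounds a unique disk. We call it \emph{positive} if it is oriented as the boundary of that disk, and \emph{negative} otherwise.

\begin{definition}
A \emph{web} is an oriented trivalent graph $\Gamma$ in the interior of $\Sigma\setminus\{p\}$, possibly with vertexless loops. Its edges carry \emph{thicknesses} in $[N]$ which form a $1$-cycle. A \emph{coloring} $c\in\col(\Gamma)$ assigns an $a$-element subset of $[N]$ to each edge of thickness $a$, so that at each vertex the largest set is the disjoint union of the other two.
\end{definition}

Edges of thickness zero are erased whenever they arise, and the same will apply to facets. The edges containing $i$ form an oriented multicurve $\Gamma_i(c)$. The cycle $\Gamma_{ij}(c)=\Gamma_i(c)-\Gamma_j(c)$ is also an embedded multicurve. The notation in \eqref{eq:statesum} is
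\[
\rot(c)=\sum_{i<j}\rot(\Gamma_{ij}(c)),\qquad [c]=\big([\Gamma_1(c)],\ldots,[\Gamma_N(c)]\big)\in H_1(\Sigma)^N,
\]
and $a^{[c]}$ is the corresponding element of the group ring.

\subsection{Foams and Robert-Wagner evaluation}

Foams are as in \cite{RW} and \cite[Section 2.2]{Akh}. They have oriented facets with thicknesses, which meet in threes along bindings and in sixes at singular vertices. A facet of thickness $a$ may be decorated by a homogeneous symmetric polynomial in $\Z[y_1,\ldots,y_a]$. Decorations with other coefficients denote linear combinations of foams. Let $\Foam(\Sigma)$ be the category of webs in $\Sigma$ and foams in $\Sigma\times I$, up to isotopy relative to the boundary. A foam $F:\Gamma^0\to\Gamma^1$ has $\partial F=\Gamma^1\times\{1\}-\Gamma^0\times\{0\}$.

Colorings of foams are defined as for webs. A coloring $c$ determines embedded oriented surfaces $F_i(c)$ and $F_{ij}(c)=F_i(c)-F_j(c)$, and we often omit $c$ from the notation. Let $P(F,c)\in R_N$ be the product of the decorations, each evaluated at the variables indexed by the color of its facet.

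\begin{lemma}\label{lem:count}
For $J\subset[N]$, the sum of $\chi(F_{ij}(c))$ over all $i<j$ in $J$ depends only on $F$ and on the numbers $\#(c(f)\cap J)$, where $f$ ranges over facets.
\end{lemma}

\begin{proof}
Triangulate $F$. Near each open cell these numbers determine the sets $c(f)\cap J$ up to a permutation of $J$. They therefore determine how many of the surfaces contain the cell.
\end{proof}

With all variables in degree two, set $\deg F=\deg P(F,c)-\sum_{i<j}\chi(F_{ij}(c))$. The count by cells shows that this is independent of $c$, and it defines $\deg F$ even when $F$ has no coloring.

For $i<j$, the bindings along which $F_i$ and $F_j$ separate form an oriented $1$-manifold. Each of its components is positive or negative, according to the cyclic order of the three adjacent facets \cite{RW}. Let $\Theta(F,c)$ be the abstract disjoint union, over all $i<j$, of the positive components. For a closed foam in $S^3$, the Robert-Wagner evaluation is $\brak{F}_{\rm RW}=\sum_c\brak{F,c}_{\rm RW}$, where
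\[
\brak{F,c}_{\rm RW}=(-1)^{\#\pi_0\Theta(F,c)+\sum_i i\chi(F_i)/2}\,P(F,c)\prod_{i<j}(x_i-x_j)^{-\chi(F_{ij})/2}.
\]
An \emph{$(i,j)$-Kempe move} exchanges $i$ and $j$ on one component of $F_{ij}(c)$.

\begin{lemma}[Robert-Wagner]\label{lem:kempe}
Let $F\subset S^3$ be closed and undecorated, and let $c'$ be obtained from $c$ by an $(i,j)$-Kempe move along a sphere. Then
\[
\frac{\brak{F,c'}_{\rm RW}}{\brak{F,c}_{\rm RW}}=-\prod_{k\neq i,j}\left(\frac{x_i-x_k}{x_j-x_k}\right)^{\ell_k},\qquad 2\ell_k=\chi(F_{ik}(c))-\chi(F_{ik}(c')).
\]
\end{lemma}

For $(i,j)=(1,2)$ this is the computation in the proof of \cite[Proposition 2.19]{RW}; see also \cite[Lemma 2.10]{RW}. The other cases follow from $S_N$-equivariance \cite[Lemma 2.17]{RW}.

\begin{definition}
A \emph{local relation} is an $R_N$-linear combination $\sum_k r_kF^k$ of foams in a ball $B\subset S^3$, all with the same boundary, such that $\sum_k r_k\brak{U\cup F^k}_{\rm RW}=0$ for every foam $U$ in the complementary ball. A functor from $\Foam(\Sigma)$ to $R_N$-modules is \emph{local} if it sends $\sum_k r_k(E\cup F^k)$ to zero for every local relation, placed in any ball in the interior of $\Sigma\times I$, and every foam $E$ outside that ball.
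\end{definition}

We will use idempotent decorations, in the spirit of \cite{RoW}. For $A\subset[N]$ with $\#A=a$, put
\[
\pi_A=\prod_{r=1}^a\prod_{k\notin A}(y_r-x_k)\Big/\prod_{i\in A}\prod_{k\notin A}(x_i-x_k).
\]
This takes the value $1$ at $A$ and $0$ at every other $a$-element subset. Write $[F,c]$ for the foam $F$ with each facet $f$ decorated by $\pi_{c(f)}$.

\section{Anchored \texorpdfstring{$\gl_N$}{glN} link homology on a surface}

Unless $\Sigma$ is the torus, set $R=R_N$ and $t=1$. On the torus, $t$ is a variable of degree zero and $R=\Lambda[x_1,\ldots,x_N]$, where $\Lambda$ is obtained from $\Z[t^{\pm1}]$ by inverting all elements of $1+t\Z[t]$. One may specialize $\Lambda$ to $\mathbb{Q}$ by $t\mapsto2$. In all cases let $R'=R[(x_i-x_j)^{-1}\mid i<j]$.

\subsection{Anchored foams and their evaluations}\label{sec:evaluation}

Let $S\subset\Sigma\times I$ be an embedded oriented surface with $\partial S=C_1\times\{1\}-C_0\times\{0\}$. Its projection to $\Sigma$ is a $2$-chain $D(S)$ with boundary $C_1-C_0$, which we view as an integer-valued function on $\Sigma\setminus(C_0\cup C_1)$. Let $n(S)$ be its value at $p$; this is zero if $\partial\Sigma\neq\varnothing$. Define
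\begin{equation}\label{eq:nu}
\eu(S)=\rot(C_1)-\rot(C_0)+\chi(\Sigma)\,n(S),\qquad \nu(S)=\frac{\eu(S)-\chi(S)}{2}.
\end{equation}
The integer $\eu(S)$ is the Euler number of $T\Sigma|_S$ relative to the tangent vectors of $\partial S$. In particular it is independent of $\xi$ and vanishes on the trace of an isotopy. Both $\eu$ and $\nu$ are additive under composition and disjoint union. For a subsurface $Q\subset\Sigma$, the Poincar\'e-Hopf theorem reads
\begin{equation}\label{eq:PH}
\rot(\partial Q)+\chi(\Sigma)\,n(Q)=\chi(Q).
\end{equation}

\begin{lemma}\label{lem:inequality}
The number $\nu(S)$ is an integer. Suppose that $S$ is connected, that $C_0$ has no positive circle, and that $C_1$ has no negative circle. Then $\nu(S)\geq0$ unless $S$ is a sphere, in which case $\nu(S)=-1$.
\end{lemma}

\begin{proof}
Smooth $S$ and make the height function Morse, with distinct critical values. Let $v$ be a critical point. Up to isotopy of level curves, the piece of $S$ around the singular level curve through $v$ is a copy of a disk or a pair of pants $Q\subset\Sigma$, with an orientation sign $\eps$. Its upper circles are oriented as $\eps\partial Q$ and its lower circles as $-\eps\partial Q$. By \eqref{eq:PH}, the piece contributes $\nu_v=0$ if $\eps=1$ and $\nu_v=-\chi(Q)$ if $\eps=-1$. Hence $\nu(S)=\sum_v\nu_v$ is an integer.

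Consider the Reeb graph of $S$. Its vertices are the critical points and the boundary circles, and its edges are the families of level circles between them. Direct an edge upward if its circles are negative and downward if they are positive. Edges of essential circles remain undirected. Let $\iota(v)$ be the number of edges directed into $v$, and set $\nu_v=0$ at boundary vertices. By hypothesis, $\iota(v)=0$ at these vertices.

At a critical point with $\eps=1$, a directed edge is incoming exactly when the disk bounded by its circle contains $Q$. If $\eps=-1$, it is incoming exactly when the disk does not contain $Q$. Let $V_0$ be the set of critical points all of whose edges are directed. For $v\in V_0$, exactly one of the disks contains $Q$, because $\Sigma\neq S^2$. Checking both signs for a disk and for a pair of pants gives $\nu_v=\iota(v)-1$. Any other critical point is a saddle with at most one contractible circle, whose disk does not contain $Q$. There $\nu_v\geq\iota(v)$. Summing,
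\[
\nu(S)\geq\#\{\text{directed edges}\}-\#V_0 .
\]
If some vertex lies outside $V_0$, a spanning tree rooted at that vertex gives an injection from $V_0$ to the directed edges, so $\nu(S)\geq0$. Otherwise $S$ is closed and every edge is directed. The right side is then negative only if the graph is a tree, that is, if $S$ is a sphere. A sphere has $n(S)=0$ since $\pi_2(\Sigma)=0$, and so $\nu(S)=-1$.
\end{proof}

Next we extend the sign $(-1)^{\#\pi_0\Theta}$ to foams with boundary. A colored web determines an oriented $0$-manifold $\Theta(\Gamma,c)$, namely a slice of $\Theta(\Gamma\times I,c)$, and $\Theta(F,c)$ is a cobordism between these. Let $\cO$ be the symmetric monoidal functor from oriented $1$-dimensional cobordisms to super abelian groups that sends a point to $\Z$ in odd degree. It sends every $0$-manifold to a group of rank one, every cobordism to an isomorphism, and the circle to $-1$. Choose a generator of $\cO(\Theta(\Gamma,c))$ for each colored web, taking $1$ when $\Theta(\Gamma,c)$ is empty. In these generators $\cO(\Theta(F,c))$ is a sign $\sigma(F,c)$.

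\begin{definition}
The \emph{weight} of a colored foam in $\Sigma\times I$ is
\[
Z(F,c)=\sigma(F,c)\,(-1)^{\sum_i i\nu(F_i)}\;t^{\sum_i i\,n(F_i)}\;P(F,c)\prod_{i<j}(x_i-x_j)^{\nu(F_{ij})}\in R'.
\]
Let $V(\Gamma)$ be the free $R'$-module with basis $v_c$, $c\in\col(\Gamma)$, and let $v_c^*$ be the dual basis. For $F:\Gamma^0\to\Gamma^1$ define $Z(F):V(\Gamma^0)\to V(\Gamma^1)$ by
\[
Z(F)\,v_{c_0}=\sum_{c\,:\;c|_{\Gamma^0}=c_0}Z(F,c)\,v_{c|_{\Gamma^1}}.
\]
\end{definition}

Weights are isotopy invariant and multiplicative under composition, so $Z$ is a functor. Give $v_c$ the bidegree $(-\rot(c),[c])$. By \eqref{eq:nu}, the map $Z(F)$ has bidegree $(\deg F,0)$. A closed foam contained in a ball has $Z(F,c)=\brak{F,c}_{\rm RW}$.

\begin{lemma}\label{lem:ball}
Let $(F,c)$ and $(F',c')$ be undecorated colored foams which agree outside a ball $B$ in the interior of $\Sigma\times I$. Embed $B$ in $S^3$ preserving orientation, and let $(U,u)$ be any undecorated colored foam in the complementary ball which closes up $F\cap B$, for instance its mirror image. Then
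\[
\frac{Z(F',c')}{Z(F,c)}=\frac{\brak{U\cup(F'\cap B),\,u\cup c'}_{\rm RW}}{\brak{U\cup(F\cap B),\,u\cup c}_{\rm RW}}.
\]
\end{lemma}

\begin{proof}
Corresponding surfaces in $F$ and $F'$ differ by a cycle in $B$, so they have the same $n$ and $\eu$. The change in $\nu$ is therefore minus half the change in $\chi$, which can be computed in $B$. The parts of $\Theta(F,c)$ and $\Theta(F',c')$ in $B$ have the same boundary, so $\cO$ sends them to two generators of the same group. Their ratio is a sign. By functoriality of $\cO$, this sign is the contribution of $\Theta$ to each side.
\end{proof}

\begin{definition}
A colored web $(\Gamma,c)$ is a \emph{lower anchor} if no $\Gamma_{ij}(c)$ with $i<j$ has a positive circle. It is an \emph{upper anchor} if none has a negative circle. An \emph{anchored foam} is a foam $F:\Gamma^0\to\Gamma^1$ together with a lower anchor $(\Gamma^0,c_0)$ and an upper anchor $(\Gamma^1,c_1)$. Its evaluation is
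\[
\brak{F}=v_{c_1}^*Z(F)\,v_{c_0},
\]
the sum of the weights of all colorings that extend the two anchors.
\end{definition}

\begin{example}
Let $\Sigma$ be closed and let $F=\Sigma\times\{1/2\}$ have thickness one, with empty anchors. Then
\[
\brak{F}=\sum_{i=1}^Nt^i\prod_{k<i}(x_k-x_i)^{-\chi(\Sigma)}.
\]
This shows why the sphere is excluded, and why the grading is cyclic in genus at least two.
\end{example}

\begin{proposition}\label{prop:integral}
Every anchored foam has $\brak{F}\in R_N[t^{\pm1}]$.
\end{proposition}

\begin{proof}
We adapt the Kempe move argument of \cite[Proposition 2.19]{RW} and \cite[Proposition 3.8]{Akh}. It suffices to fix $i<j$ and show that there is no pole along $x_i=x_j$. Group the colorings that extend the anchors into classes under $(i,j)$-Kempe moves along spheres. Let $c$ be such a coloring, and let $S_1,\ldots,S_r$ be the spherical components of $F_{ij}(c)$. By Lemma \ref{lem:inequality}, the weight $Z_0$ of $c$ with decorations omitted has a pole of order at most $r$.

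Since $\Sigma\times I$ is irreducible, each $S_s$ lies in a ball. By Lemmas \ref{lem:ball} and \ref{lem:kempe}, the move along $S_s$ multiplies the undecorated weight by $-u_s$, where the rational function $u_s$ equals $1$ on $x_i=x_j$. The function $u_s$ depends only on the coloring near $S_s$, which the other moves do not change. Let $P_s$ be the value of the decorations on $S_s$, let $P'$ be the value of the remaining ones, and let $\tau$ exchange $x_i$ and $x_j$. The class of $c$ contributes
\[
Z_0\,P'\prod_{s=1}^r\big(P_s-u_s\,\tau(P_s)\big).
\]
Each of the $r$ factors vanishes on $x_i=x_j$, which cancels the pole.
\end{proof}

\subsection{Local relations}\label{sec:local}

\begin{proposition}\label{prop:local}
The functor $Z$ is local.
\end{proposition}

\begin{proof}
Let $\sum_kr_kF^k$ be a local relation in $B$, and let $E$ be a foam outside $B$. Fix a coloring $b$ of $E$, and consider all pairs $(k,c)$ where $c$ is a coloring of $F^k$ that agrees with $b$ on $\partial B$. We may assume that there is such a pair. Let $(U,u)$ be the undecorated mirror image of one of them. By Lemma \ref{lem:ball} there is $\lambda\in R'$, independent of $(k,c)$, such that
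\[
Z(E\cup F^k,b\cup c)=\lambda\,\brak{U\cup F^k,u\cup c}_{\rm RW}.
\]
The colorings that extend $b$ thus contribute $\lambda\sum_kr_k\brak{[U,u]\cup F^k}_{\rm RW}=0$.
\end{proof}

\subsection{Dominant foams}\label{sec:dominant}

Let $G\subset\Sigma$ be an oriented trivalent graph without sources or sinks, possibly with vertexless loops. A \emph{state} is a $1$-cycle on $G$ with values in $\{0,1\}$. Any $N$-tuple $(z_1,\ldots,z_N)$ of states is a colored web, in which an edge $e$ has color $\{i\mid z_i(e)=1\}$. A \emph{face} is the closure of a component of $\Sigma\setminus G$.

Let $f$ be a face which misses $\partial\Sigma$ and does not lie on both sides of any edge. Suppose that the cycles $w$ and $w+a\,\partial f$ both take values in $\{0,\ldots,N\}$. The \emph{flip} of thickness $a$ at $f$ is
\[
(G\times I)\cup(f\times\{1/2\}),
\]
where the horizontal \emph{sheet} $f$ has thickness $a$ and is oriented as $\Sigma$, and the walls have thickness $w$ below it and $w+a\,\partial f$ above it. This is a foam. Indeed, the link of a corner of the sheet is a tetrahedral graph oriented without sources or sinks. Such an orientation is unique up to isomorphism, so the corner is a singular vertex.

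If the sheet has color $A$, then the flip replaces $z_i$ by $z_i+\partial f$ for $i\in A$ and fixes the other states. So a coloring of a composition of flips is determined by its restriction to one end and the colors of the sheets.

\begin{definition}
A colored foam is \emph{dominant} if it is an undecorated composition of flips in which every sheet of thickness $a$ has color $[a]$.
\end{definition}

\begin{lemma}\label{lem:unit}
A dominant foam has $\nu(F_{ij})=0$ for all $i<j$. In particular, its weight is $\pm t^k$ for some $k$.
\end{lemma}

\begin{proof}
Consider a single flip. Unless $i\leq a<j$, the surface $F_{ij}$ is a vertical cylinder and $\nu(F_{ij})=0$. If $i\leq a<j$, its ends satisfy $C_1=C_0+\partial f$, and each edge of $\partial f$ lies in exactly one of $C_0$ and $C_1$. The surface deformation retracts to $f\cup C_0$, which consists of $f$, some number $\ell$ of arcs attached to $f$, and circles disjoint from $f$. So $\chi(F_{ij})=\chi(f)-\ell$.

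The total turning of $C_1$ and $-C_0$ agrees with that of $\partial f$ except at the $2\ell$ endpoints of the arcs. At such a vertex let the three angles be $\alpha,\beta,\beta'$, with $\alpha$ inside $f$. There $\partial f$ turns by $\pi-\alpha$, while $C_1$ and $-C_0$ turn by $\beta-\pi$ and $\beta'-\pi$. Since $\alpha+\beta+\beta'=2\pi$, the difference is $-\pi$. Hence $\rot(C_1)-\rot(C_0)=\rot(\partial f)-\ell$, and \eqref{eq:PH} gives $\eu(F_{ij})=\chi(f)-\ell$.
\end{proof}

\begin{proposition}\label{prop:dominant}
For every colored web $(\Gamma,c)$ there is a dominant foam from a lower anchor to $(\Gamma,c)$, and a dominant foam from $(\Gamma,c)$ to an upper anchor. If $\Sigma$ is planar, the anchors can be taken to consist of circles parallel to $\partial\Sigma$ with colors of the form $[a]$.
\end{proposition}

\begin{proof}
Let $\overline\Sigma$ be the closed surface obtained by capping $\partial\Sigma$ with disks, and let $\gamma_i\in H_1(\overline\Sigma)$ be the class of $\Gamma_i(c)$. In the first four steps we work in $\overline\Sigma$, keeping all graphs away from the caps. To \emph{resolve} a transverse crossing of two oriented strands means to replace it by a merge followed by a split, so that the strands share a short edge.

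\emph{Step 1: there is a colored web $(\Gamma',c')$ with classes $\gamma_1,\ldots,\gamma_N$ in which every bicolored circle is homologically nontrivial.}
Write $\overline\Sigma$ as a connected sum of flat tori; in genus zero take $\Gamma'=\varnothing$. In each torus, represent the corresponding summand $g_i$ of $\gamma_i$ by parallel closed geodesics colored $\{i\}$. Put these in general position away from the connected sum disks, and resolve all crossings. If $g_i$ and $g_j$ are linearly dependent, the $(i,j)$-colored circles are isotopic to closed geodesics. Otherwise each is homotopic to a concatenation of segments in the directions $g_i$ and $-g_j$. In both cases they have nonzero homology class.

\emph{Step 2: there is a graph $G$ which contains isotopic copies of $\Gamma$ and $\Gamma'$, in which each edge borders two distinct faces, and which carries real cycles $\omega_i$ of class $\gamma_i$ with $0<\omega_i(e)<1$ on every edge.}
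Cover $\overline\Sigma$ by finitely many open disks. Put their oriented boundary circles, $\Gamma$, and $\Gamma'$ in general position. Let $w$ be the sum of these circles and the two thickness cycles. Choose oriented simple closed curves $\alpha_k$ which represent a basis of $H_1(\overline\Sigma)$ and its negatives. Then we can write
\[
\gamma_i=\frac{[w]}{3N}+\sum_kr_{ik}[\alpha_k]\qquad\text{with all }r_{ik}>0.
\]
Add $m$ parallel copies of each $\alpha_k$ in general position, where $m>2r_{ik}$ for all $i,k$. Let $\omega_i$ be $w/3N$ plus these copies with coefficients $r_{ik}/m$. Its values lie in $(0,1/2)$. Resolving all crossings gives $G$, on which the values of $\omega_i$ lie in $(0,1)$.

After a small isotopy the covering disks have their boundaries in $G$. The faces beside an edge $e$ then lie in one of these disks. If the two faces were equal, a contractible loop would cross $G$ only once, at $e$, and this would force $\omega_i(e)=0$. So they are distinct. Finally, move $G$ by an isotopy so that it contains $\Gamma$ itself.

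\emph{Step 3: any two states $z,z'$ of class $\gamma_i$ are joined by a sequence of moves $z\mapsto z+\partial f$ through states, and the sequence can be chosen to use every face.}
This is the height function argument of \cite[Section 2]{Pro}. Write $z'-z=\partial D$ and $\omega_i-z=\partial h$, where $D$ and $h$ are functions on faces, $D$ is integer-valued, and $D>0$. If $e$ has the face $l$ on its left and $r$ on its right, then
\[
D(l)-D(r)=z'(e)-z(e),\qquad h(l)-h(r)=\omega_i(e)-z(e).
\]
Among the faces where $D$ is maximal, choose $f$ with $h(f)$ maximal. If $f=l$ and $z(e)=1$, then $D(r)\geq D(f)$ and $h(r)>h(f)$, a contradiction. The case $f=r$ and $z(e)=0$ is excluded in the same way. So $z+\partial f$ is a state. Replace $z$ by this state and $D$ by $D-f$, and repeat until $D=0$.

\emph{Step 4: any two tuples of states with classes $\gamma_1,\ldots,\gamma_N$ are joined by a dominant foam in $\overline\Sigma\times I$.}
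We show by induction on $a$ that $(z_1,\ldots,z_a)$ can be changed to any $a$-tuple with the same classes by dominant flips of thickness at most $a$. These flips fix $z_{a+1},\ldots,z_N$. There is nothing to prove for $a=0$. For $a>0$, use Step 3 to join $z_a$ to its target. Before each move $z_a\mapsto z_a+\partial f$, use the induction hypothesis to change $z_1,\ldots,z_{a-1}$ to states to which $\partial f$ can be added. Such states exist by Step 3. Then perform the flip of thickness $a$ at $f$. At the end, move $z_1,\ldots,z_{a-1}$ to their targets.

\emph{Step 5: removing the caps.}
Take a dominant foam from $(\Gamma',c')$ to $(\Gamma,c)$ in $\overline\Sigma\times I$. Whenever a sheet contains a cap, remove a disk around the cap and join the new boundary circle to the bottom by a vertical cylinder. Use smaller disks for later sheets, so that the cylinders miss the earlier sheets. The result is a dominant foam in $\Sigma\times I$. Its source consists of $(\Gamma',c')$ and boundary-parallel circles, which have colors $[a]$ and are oriented opposite to $\partial\Sigma$. These circles are essential unless $\Sigma$ is a disk, in which case their bicolored circles for $i<j$ are negative. So the source is a lower anchor.

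For the second foam, go from $(\Gamma,c)$ to $(\Gamma',c')$ and send the cylinders to the top, using larger disks for later sheets. The circles are now oriented as $\partial\Sigma$, and the target is an upper anchor.
\end{proof}

\subsection{State spaces of webs on a surface}\label{sec:state}

\begin{definition}
The \emph{state space} $\brak{\Gamma}\subset V(\Gamma)$ is the $R$-span of the vectors $Z(F)v_{c_0}$, where $(\Gamma^0,c_0)$ is a lower anchor and $F:\Gamma^0\to\Gamma$ is a foam.
\end{definition}

These submodules are bigraded and are preserved by foam maps. By Proposition \ref{prop:local}, they form a local functor $\brak{-}$ on $\Foam(\Sigma)$.

Fix $\Gamma$. For each $c\in\col(\Gamma)$, choose a dominant foam $F^c$ from a lower anchor, with coloring $c^-$, to $(\Gamma,c)$. Choose also a dominant foam $E^c$ from $(\Gamma,c)$ to an upper anchor, with coloring $c^+$.

For closed surfaces of higher genus we will need to decorate these foams. Let $\cJ$ be a partition of $[N]$ into blocks, and write $i\sim j$ if $i$ and $j$ lie in the same block. Decorate each sheet of thickness $a$ by
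\[
P_{\cJ}=\sum_{(Y_J)}\ \prod_{J\in\cJ}\ \prod_{y\in Y_J}\ \prod_{k\notin J}(y-x_k),
\]
where the sum is over all ways to distribute $y_1,\ldots,y_a$ into sets $Y_J$ of size $\#([a]\cap J)$. Call an $a$-element set $A$ \emph{allowed} if $\#(A\cap J)=\#([a]\cap J)$ for all $J$. If $A$ is allowed, then $P_{\cJ}(A)$ is a product of factors $x_i-x_k$ with $i\not\sim k$. Otherwise $P_{\cJ}(A)=0$. If $\cJ$ has one block, then $P_{\cJ}=1$. With these decorations, set
\[
b_c=Z(F^c)\,v_{c^-}\in\brak{\Gamma},\qquad \beta_c=v_{c^+}^*Z(E^c),\qquad \Delta_{\cJ}=\det\big(\beta_{c'}(b_c)\big)_{c',c}.
\]
By Proposition \ref{prop:integral}, each $\beta_c$ maps $\brak{\Gamma}$ to $R$, and $\Delta_{\cJ}\in R_N[t^{\pm1}]$.

\begin{lemma}\label{lem:det}
The determinants $\Delta_{\cJ}$ have the following properties.
\begin{enumerate}
\item If $\partial\Sigma\neq\varnothing$ and $\cJ$ has one block, then $\Delta_{\cJ}=\pm1$.
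\item If $\Sigma$ is the torus and $\cJ$ has one block, then $\Delta_{\cJ}\in\pm t^k(1+t\Z[t])$ for some $k$.
\item If $\Sigma$ is closed of genus at least two, then modulo the ideal $\mathfrak a=(x_i-x_j\mid i\sim j)$, the element $\Delta_{\cJ}$ is, up to sign, a product of factors $x_i-x_k$ with $i\not\sim k$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\Delta_{\cJ}=\det\big(\beta_c(v_{c'})\big)\det\big(v_{c'}^*(b_c)\big)$. Expand the second determinant into products of weights. A nonzero term is given by a permutation $\varpi$ of $\col(\Gamma)$ and, for each $c$, a coloring $d_c$ of $F^c$ from $c^-$ to $\varpi(c)$ whose sheets have allowed colors. The \emph{leading term} is the one in which each $d_c$ is the dominant coloring $d_c^0$.

For any term, the $2$-chain
\[
\sum_c\Big(D\big(F_i^c(d_c)\big)-D\big(F_i^c(d_c^0)\big)\Big)
\]
has boundary $\sum_c\big(\Gamma_i(\varpi(c))-\Gamma_i(c)\big)=0$. It is therefore a constant function $m_i$ on $\Sigma$. Since the sheets have fixed thicknesses, $\sum_im_i=0$. Put
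\[
m=\sum_{i<j,\ i\sim j}(m_i-m_j),\qquad \rho(A)=\sum_{i<j,\ i\sim j}\big(\mathbf 1_A(i)-\mathbf 1_A(j)\big).
\]
As functions on $\Sigma$,
\[
m=\sum_f\big(\rho(A_f)-\rho([a_f])\big)\,\mathbf 1_f,
\]
where $f$ ranges over the sheets of all the $F^c$, and $a_f$ and $A_f$ are the thickness and color of $f$. The set $[a]$ meets each block in an initial segment, so it is the unique allowed set at which $\rho$ is largest. Hence $m<0$ for every term other than the leading one.

If $\partial\Sigma\neq\varnothing$, then all $m_i$ vanish, so only the leading term occurs. For one block it equals $\pm1$, by Lemma \ref{lem:unit}.

On the torus, with one block, the leading term is $\pm t^k$. In any other term the exponent of $t$ is larger by $\sum_iim_i=-m/2>0$.

Now let $\Sigma$ be closed with $\chi(\Sigma)<0$. The ideal $\mathfrak a$ is generated by part of a system of coordinates, so the $\mathfrak a$-adic order is a valuation on the fraction field of $R_N$. By Lemma \ref{lem:unit}, the leading term is, up to sign, a product of factors $x_i-x_k$ with $i\not\sim k$. By the same lemma, the order of any other term is
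\[
\sum_c\ \sum_{i<j,\ i\sim j}\Big(\nu\big(F^c_{ij}(d_c)\big)-\nu\big(F^c_{ij}(d_c^0)\big)\Big).
\]
Substitute \eqref{eq:nu}. The rotation numbers cancel because $\varpi$ is a permutation. The colorings $d_c$ and $d_c^0$ use the same number of colors from each block on the source and on each sheet, hence on every facet. So the Euler characteristics cancel by Lemma \ref{lem:count}. What remains is $\chi(\Sigma)m/2>0$.

The same analysis applies to $\det\big(\beta_c(v_{c'})\big)$, with the colorings fixed at the top and permuted at the bottom. This proves (1). In case (2), the lowest coefficient of $\Delta_{\cJ}$ in $t$ is $\pm1$. Both determinants are homogeneous, with leading terms of degree zero, so $\Delta_{\cJ}\in\Z[t^{\pm1}]$. In case (3), $\Delta_{\cJ}$ differs from the product of the leading terms by an element of $R_N$ of positive order, that is, by an element of $\mathfrak a$.
\end{proof}

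By the graded rank of a state space we mean that of its reduction modulo $(x_1,\ldots,x_N)$.

\begin{theorem}\label{thm:main}
Let $\Sigma\neq S^2$ be a compact connected oriented surface, and let $\Gamma\subset\Sigma$ be a $\gl_N$ web. Then $\brak{\Gamma}$ is a finitely generated free $R$-module of graded rank
\[
\sum_{c\in\col(\Gamma)}q^{-\rot(c)}\,a^{[c]}.
\]
If $\Sigma$ has nonempty boundary or is the torus, then for any choice of the dominant foams $F^c$, the undecorated vectors $b_c$ form a homogeneous basis.
\end{theorem}

\begin{proof}
Suppose that $\Delta_{\cJ}\neq0$. Then the $b_c$ form a basis of $V(\Gamma)$ over the fraction field of $R$. Write $v\in\brak{\Gamma}$ as $\sum_cr_cb_c$. Since $\beta_{c'}(v)\in R$ for all $c'$, Cramer's rule gives $\Delta_{\cJ}r_c\in R$. Therefore
\begin{equation}\label{eq:localbasis}
\brak{\Gamma}[\Delta_{\cJ}^{-1}]\ \text{ is free over }R[\Delta_{\cJ}^{-1}]\text{ with basis }\{b_c\}.
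\end{equation}
If $\cJ$ has one block, then $b_c$ is homogeneous. It has the same bidegree as $v_c$, because the dominant coloring has weight of degree zero. When $\Sigma$ has boundary or is the torus, $\Delta_{\cJ}$ is a unit by Lemma \ref{lem:det}, and the theorem follows.

Let $\Sigma$ be closed of genus at least two. Given a maximal ideal $\mathfrak m\subset R_N$, define $\cJ$ by declaring $i\sim j$ when $x_i-x_j\in\mathfrak m$. Lemma \ref{lem:det}(3) gives $\Delta_{\cJ}\notin\mathfrak m$. So the finitely many elements $\Delta_{\cJ}$ generate the unit ideal, and \eqref{eq:localbasis} shows that $\brak{\Gamma}$ is finitely generated and projective. Such a module over a polynomial ring over a principal ideal domain is free, by the Quillen-Suslin theorem \cite{Qui}. For one block we have $\Delta_{\cJ}\equiv\pm1$ modulo $(x_1,\ldots,x_N)$. The undecorated $b_c$ therefore give a homogeneous basis of the reduction, which determines the graded rank.
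\end{proof}

\begin{remark}\label{rem:universal}
Since $\Delta_{\cJ}\neq0$, a vector annihilated by every $\beta_c$ is zero. Thus $\brak{\Gamma}$ is the free module on foams from lower anchors to $\Gamma$, modulo the kernel of the pairing with foams from $\Gamma$ to upper anchors. In other words, it is given by the universal construction for the anchored evaluation.
\end{remark}

\begin{proposition}\label{prop:compare}
If $\Sigma$ is a disk, then $\brak{\Gamma}$ is the extension of scalars of $\brak{\Gamma}_{\rm RW}$ to $R_N$. If $\Sigma$ is an annulus and $\xi$ is the angular vector field, then $\brak{\Gamma}$ is the state space of \cite{Akh}. Both identifications preserve gradings and commute with the maps induced by foams in $\Sigma\times I$.
\end{proposition}

\begin{proof}
Use the anchors consisting of circles from Proposition \ref{prop:dominant}. In the disk, close each circle of color $[a]$ by a cup or cap decorated with $\prod_r\prod_{k>a}(y_r-x_k)$. This cup or cap has weight $\pm1$ for the color $[a]$, and weight zero for any other color. So the $b_c$ are combinations of foams from the empty web, and the $\beta_c$ are combinations of foams to the empty web. Since $Z$ agrees with the Robert-Wagner evaluation on closed foams, the first claim follows from Remark \ref{rem:universal} and the flatness of $R_N$ over symmetric polynomials.

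For the annulus, let $F$ be a foam anchored in the sense of \cite{Akh}, with boundary $\Gamma$. Remove a neighborhood of the axis, slide the resulting circles to the bottom, and color them by the labels of the anchor points. This gives a foam $F^\circ$ from a lower anchor to $\Gamma$, and every foam from colored essential circles arises in this way. A foam $E$ from $\Gamma$ to the empty web gives $E^\circ$ in the same manner, by sliding to the top.

Essential circles have rotation number zero. So if a monochrome or bicolored surface $S$ of $EF$ meets the axis $k$ times, the corresponding surface in $E^\circ F^\circ$ has $\nu=(k-\chi(S))/2$. For bicolored surfaces this is the exponent of $x_i-x_j$ in the evaluation of \cite{Akh}; see \cite[Remark 3.6]{Akh}. The signs differ by $(-1)^{\sum_i ik_i/2}$, where $k_i$ counts the anchor points whose label contains $i$. When a coloring exists, $k_i/2$ is the number of these points at which the intersection is positive. The sign is thus a product $s(E)s(F)$, with each factor depending only on the anchor points of one foam.

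Send $F$ to $s(F)$ times the vector defined by $F^\circ$. This map is onto $\brak{\Gamma}$ because its image contains the $b_c$. Its kernel is that of the pairing in \cite{Akh}, because each $\beta_c$ is defined by some $E^\circ$. The quantum degree of $F$ in \cite{Akh} is $\deg F^\circ$, and its annular degree is the class of the anchor in $H_1(\Sigma)^N=\Z^N$. Composing with a foam disjoint from the axis does not change $s(F)$, so the identification is natural.
\end{proof}

\subsection{Untwisted coefficients on the torus}\label{sec:torus}

In this subsection $\Sigma$ is the torus, and we set $t=1$ in all weights. We show that the twisted coefficients in Theorem \ref{thm:main} cannot be replaced by $R_N$, even if the construction is changed.

\begin{lemma}\label{lem:moves}
Let $(F,c)$ and $(F',c')$ be undecorated colored foams with the same colored boundary, and suppose that $n(F_i)=n(F_i')$ for all $i$. Then they are related by isotopies and by moves that change the colored foam only inside a ball.
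\end{lemma}

\begin{proof}
Choose a generic cell structure on $\Sigma$ with the single vertex $p$, two edges, and one $2$-cell. Each foam meets a tube around $p\times I$ in a sequence of oriented colored disks, and each color has the same signed count in both sequences. There is a colored web $W$ in a rectangle which joins the two sequences: split into strands of thickness one, connect the strands of each color by disjoint arcs, and resolve the crossings. Inside the tube, replace $F$ by $W\times S^1$ surrounding the disks of $F'$. The foams now agree near $p\times I$.

Over the remaining part of an edge lies a rectangle. The foams meet it in colored webs which agree near its boundary, and these two webs together form a colored web on a sphere. That web bounds a colored foam $U$, by Proposition \ref{prop:dominant} for the disk, after capping the circles. Replace a product neighborhood of the rectangle in $F$ by $U$ followed by its mirror image. After doing this for both edges, the foams agree outside a ball.
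\end{proof}

\begin{theorem}\label{thm:torus}
Let $N\geq3$. There is no local functor $\cF$ from foams on the torus to $\Z$-graded $R_N$-modules such that each $\cF(F)$ has degree $\deg F$ and each $\cF(\Gamma)$ is free of graded rank $\sum_cq^{-\rot(c)}$.
\end{theorem}

\begin{proof}
Suppose that $\cF$ exists. Reduce it modulo $2$, and let $K=\FF_2(x_1,\ldots,x_N)$. Let $1$ denote the generator of $\cF(\varnothing)$. We first determine the vectors defined by foams from the empty web.

Over $K$, the local relations imply that the $\pi_A$ on a facet are orthogonal idempotents with sum one, and that incompatible idempotents at a binding multiply to zero. So $\cF(F)=\sum_c\cF([F,c])$. For an undecorated colored foam $F:\varnothing\to\Gamma$, set
\[
\phi(F,c)=Z(F,c)^{-1}\,\cF([F,c])(1)\in\cF(\Gamma)\otimes K.
\]
If $(F,c)$ and $(F',c')$ differ only in a ball, then by Lemma \ref{lem:ball} the identity
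\[
Z(F,c)\,[F',c']=Z(F',c')\,[F,c]
\]
follows from a local relation. By Lemma \ref{lem:moves}, $\phi(F,c)$ depends only on the colored boundary and the integers $n(F_i)$.

Stacking a closed colored foam below $F$ multiplies $\phi$ by the value of $\phi$ on that foam. Let $\eta_i\in K$ be the value on the horizontal torus colored $\{i\}$. The reversed torus has value $\eta_i^{-1}$, so $\eta_i\neq0$. The functor $\cF$ sends the uncolored horizontal torus of thickness $a$ to the $a$-th elementary symmetric polynomial in the $\eta_i$. This foam has degree zero, so its value lies in $\FF_2$. The $\eta_i$ are therefore nonzero elements of $K$ which are algebraic over $\FF_2$, and so $\eta_i=1$. Hence $\phi(F,c)$ depends only on the colored boundary. It is nonzero, as one sees by composing with the mirror image of $[F,c]$.

Now tile the torus by three hexagons $f_1,f_2,f_3$, by taking the quotient of the properly three-colored hexagonal tiling by its color-preserving translations. The $1$-skeleton is the complete bipartite graph on $3+3$ vertices. Let $\Gamma$ be the web with thickness cycle $2\partial f_1+\partial f_2$. It has six edges of thickness one and three of thickness two. For $r\neq s$, let $c_{rs}$ be the coloring with
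\[
\Gamma_r=\partial f_1+\partial f_2=-\partial f_3,\qquad \Gamma_s=\partial f_1.
\]

We claim that $\rot(c)<2N-3$ for every coloring $c$. Each nonempty monochrome or bicolored curve is a single cycle of length four or six. The total thickness is $12$, so either $c=c_{rs}$ or $c$ consists of three cycles of length four. In the second case the three cycles are essential, since the hexagonal tiling has no cycles of length four. Their classes are primitive and sum to zero, so they are distinct. All bicolored circles are then essential, and $\rot(c)=0$. For $c_{rs}$ and $k\neq r,s$ we have $\Gamma_{rs}=\partial f_2$, $\Gamma_{sk}=\partial f_1$, and $\Gamma_{kr}=\partial f_3$. So $\rot(c_{rs})$ is a sum of $2N-3$ signs. They are not all positive, since that would require $r<s<k<r$. This proves the claim. It follows that $M=\cF(\Gamma)$ vanishes in degree $3-2N$.

Consider two foams from the empty web to $\Gamma$. The foam $F$ is a flip of thickness two at $f_1$, followed by a flip of thickness one at $f_2$. The foam $F'$ is a flip of thickness one at $f_1$, followed by a reflected flip with sheet $-f_3$ of thickness one. For both foams, restriction identifies the colorings with the $c_{rs}$. The nonempty bicolored surfaces have the following Euler characteristics.
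\[
\begin{array}{c|ccc}
 &\{r,s\}&\{s,k\}&\{r,k\}\\ \hline
F&1&1&-1\\
F'&-1&1&1
\end{array}
\]
In particular $\deg F'=5-2N$. Put $X_{rs}=x_r-x_s$ and $Y_{rs}=\prod_{k\neq r,s}(x_r-x_k)$. Since $\chi(\Sigma)=0$, the table and \eqref{eq:nu} give $X_{rs}Z(F,c_{rs})=Y_{rs}Z(F',c_{rs})$ in $K$. Let $\phi_{rs}=\phi(F,c_{rs})=\phi(F',c_{rs})$.

Decorations on the thin edges give commuting endomorphisms $X$ and $Y$ of $M$ which act on $\phi_{rs}$ by $X_{rs}$ and $Y_{rs}$. Explicitly, let $y$ and $y'$ be the variables on an edge of $f_2\cap f_3$ and an edge of $f_1\cap f_2$. Then $X=y-y'$, and $Y$ is the quotient in the division of $\prod_k(T-x_k)$ by $(T-y)(T-y')$, evaluated at $T=y$. The vector
\[
u=\sum_{r\neq s}X_{rs}^{-1}\,Z(F',c_{rs})\,\phi_{rs}\in M\otimes K
\]
satisfies $Xu=\cF(F')(1)\in M$ and $Yu=\cF(F)(1)\in M$.

Let $L$ be either $X$ or $Y+X^N$, with eigenvalues $L_{rs}$ on the $\phi_{rs}$. Since $Lu\in M$ and $\prod_{r\neq s}(L-L_{rs})u=0$, we get $\big(\prod_{r\neq s}L_{rs}\big)u\in M$. For $L=X$ this scalar is a product of factors $x_i-x_j$. For $L=Y+X^N$ it has no such factor, because $Y_{rs}$ and $X_{rs}^N$ are coprime and homogeneous of different degrees. As $M$ is free over a unique factorization domain, it follows that $u\in M$. But $X$ has degree two and $Xu$ is nonzero of degree $5-2N$. So $M$ is nonzero in degree $3-2N$, a contradiction.
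\end{proof}

\subsection{Equivariant \texorpdfstring{$\gl_N$}{glN} link homology in thickened surfaces}\label{sec:links}

Let $L\subset\Sigma\times I$ be an oriented link with components colored by integers in $[N]$, and let $\mathcal D\subset\Sigma\setminus\{p\}$ be a diagram of $L$. Replace each crossing by the complex of webs and foams in \cite[Definition 3.3]{ETW}, and apply $\brak{-}$. By Theorem \ref{thm:main}, the result is a bounded complex $C_N(\mathcal D)$ of finitely generated free $R$-modules. It carries a quantum grading and an $H_1(\Sigma)^N$-grading. Its graded Euler characteristic is obtained by resolving the crossings and applying \eqref{eq:statesum}.

\begin{proposition}
The homotopy type of $C_N(\mathcal D)$ is an invariant of $L$. A colored link cobordism in $\Sigma\times I\times I$ induces a chain map, whose homotopy class depends only on the isotopy class of the cobordism.
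\end{proposition}

\begin{proof}
By \cite[Theorems 3.5 and 4.5]{ETW}, in the integral form described there, Reidemeister moves induce homotopy equivalences and the two sides of each movie move induce homotopic maps. These are identities between foams over a disk, modulo local relations. As in \cite{QW}, diagrams and movies on $\Sigma$ are related by isotopies and by such moves supported over disks. The statement follows since $\brak{-}$ is local.
\end{proof}

Write $H_N(L;\Sigma)$ for the homology of this complex. By Proposition \ref{prop:compare}, it is equivariant Khovanov-Rozansky homology over $R_N$ for the disk, and the homology of \cite{Akh} for the annulus. The last result is a $\gl_N$ analogue of the spectral sequences in \cite{Win}.

\begin{proposition}
Let $\Sigma'$ be obtained by capping one boundary component of $\Sigma$ with a disk, and suppose that $\partial\Sigma'\neq\varnothing$. Then there is a spectral sequence from $H_N(L;\Sigma)$ to $H_N(L;\Sigma')$.
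\end{proposition}

\begin{proof}
Use the same $p$ and $\xi$ on both surfaces. The modules $V(\Gamma)$ and maps $Z(F)$ are then the same for both. Choose a homomorphism $\lambda:H_1(\Sigma)\to\Z$ with value $1$ on the boundary of the cap. Give $V(\Gamma)$ an auxiliary grading in which $v_c$ has degree $\sum_ii\,\lambda(\Gamma_i(c))$. Foams in $\Sigma\times I$ preserve this grading, so it induces a finite decreasing filtration on the complex for $\Sigma'$.

Let $b_c$ and $b_c'$ be the basis vectors for $\Sigma$ and $\Sigma'$ obtained from the same flips in the proof of Proposition \ref{prop:dominant}. The foam defining $b_c'$ is obtained from the one defining $b_c$ by closing the circles around the cap with undecorated cups. Coloring these cups by the sets $[a]$ contributes $\pm b_c$. Every other coloring of the cups contributes a vector of larger auxiliary degree. So the lowest components of the basis $\{b_c'\}$ form the basis $\{b_c\}$, up to signs. The associated graded complex is therefore the complex for $\Sigma$.
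\end{proof}

\end{document}
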